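\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\def \g{\mathfrak g}
\def \h{\mathfrak h}
\def \m{\mathfrak m}
\def \n{\mathfrak n}
\def \p{\mathfrak p}
\def \t{\mathfrak t}
\def \e{\mathfrak e}
\def \R{\mathcal R}
\def \D{\mathcal D}
\def \F{\mathcal F}
\def \X{\mathcal X}
\def \Q{\mathcal Q}
\def \RM{\mathbb{R}}
\def \CM{\mathbb{C}}
\def \la {\langle}
\def \ra {\rangle}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{NB}[defi]{Remark}
\newtheorem{coro}[defi]{Corollary}

\begin{document}

\begin{center}
{\Large \bf Twistors and Hermitian structures\\ on homogeneous spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .6cm

{\small
\noindent{\bf Abstract} -- We determine all the orthogonal complex structures on a compact homogeneous Riemannian manifold $G/H$ of non-zero Euler characteristic. Whatever the invariant metric, they are invariant, so they exist only on flag manifolds. This extends the theorem of Blanchard and LeBrun on the round six-sphere and that of Burstall, Mu\v{s}karov, Grantcharov and Rawnsley on inner symmetric spaces. The same rigidity holds for local structures if and only if $H$ is a torus. The main step is to show that every equivariant twistor space over $G/H$ contains a complex flag manifold and, as a consequence, is Moishezon.
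}

\vskip .6cm

\section{Introduction}

The round sphere $S^6$ has many orthogonal almost complex structures, and none of them is integrable. This theorem of Blanchard \cite{bl} and LeBrun \cite{le} answers one case of a basic problem of twistor theory: given a Riemannian manifold $(M,g)$, find all its {\it Hermitian structures}, that is, all the integrable almost complex structures $J$ such that $g(J\cdot,J\cdot)=g$. A Hermitian structure is a holomorphic section of the Riemannian twistor space \cite{sa}. For $S^6$ that space is K\"ahler, and a section would be a compact K\"ahler manifold with $b_2=0$.

It is natural to pose the problem for all compact homogeneous spaces $G/H$ of non-zero Euler characteristic, or equivalently \cite{hs} such that $G$ and $H$ have the same rank. Their {\it invariant} complex structures have been known since Wang \cite{wa} and Borel, Hirzebruch \cite{bh}. They exist exactly when $G/H$ is a flag manifold, meaning that $H$ is the centralizer of a torus. The question is whether an invariant metric can have any other Hermitian structure. There is no shortage of non-invariant complex structures on these manifolds: the even Hirzebruch surfaces are diffeomorphic to $S^2\times S^2$, and recent preprints construct complex structures on $S^6$ \cite{al,en} and on $S^2\times S^4$ \cite{gfl}.

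For inner symmetric spaces the answer is negative. This is the theorem of Burstall, Mu\v{s}karov, Grantcharov and Rawnsley \cite{bmgr}, which settled a conjecture of Burstall and Rawnsley. It rests on the fact \cite{br} that the zero set of the Nijenhuis tensor of the twistor space is then a union of flag manifolds. For non-symmetric metrics, the classifications we know of are in dimension 6. Apostolov, Grantcharov and Ivanov treated the twistor spaces of self-dual Einstein 4-manifolds \cite{agi1}, and showed that on $SU(3)/T^2$, with any invariant metric, even the local Hermitian structures are invariant \cite{agi2}. Index theory excludes almost complex structures on many spaces \cite{gms}, but it cannot do so on a flag manifold or a 3-symmetric space, which always has one.

Our starting point is the work of Butruille \cite{bu}, who carried the construction of \cite{br} over to normal homogeneous spaces with $\mathrm{rank}\,G=\mathrm{rank}\,H$. He considered the twistor spaces defined by the normal connection on whose fibre $H$ acts transitively. He proved that the integrable ones are complex flag manifolds $G^{\CM}/P$, and that they are obtained by intersecting the complexified tangent space with a system of positive root spaces. This does not apply directly to our problem. A Hermitian structure is governed by the Levi-Civita connection, which differs from the normal one, and the twistor space it generates need not be homogeneous. Our plan is to show that this twistor space still {\it contains} a flag manifold of Butruille's type, and that the positive roots attached to it control the whole space.

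The paper is arranged in the following way. Section 2 fixes the notation and states the results we borrow from complex geometry. In section 3 we define equivariant twistor spaces, and we attach one to each Hermitian structure, local or global. Section 4 describes these spaces:

\begin{theo}\label{A}
Let $G/H$ be a compact, simply connected Riemannian homogeneous space with $\mathrm{rank}\,G=\mathrm{rank}\,H$, and let $Z$ be an equivariant twistor space over it. Then\\
(i) one of the orbits of $G^{\CM}$ in $Z$ is a complex flag manifold;\\
(ii) $Z$ is Moishezon.
\end{theo}

It follows that $(M,J)$ is Moishezon when $J$ is a global Hermitian structure. In section 5 we turn the holomorphic sections of a line bundle on $(M,J)$ into holomorphic functions on $G^{\CM}$, and we estimate their growth. This gives our main result.

\begin{theo}\label{B}
Let $(M,g)$ be a compact connected Riemannian manifold with $\chi(M)\neq0$, and let $G$ be a compact connected Lie group acting transitively on $M$ by isometries. Then every Hermitian structure $J$ on $(M,g)$ is $G$-invariant, and $(M,J)$ is a complex flag manifold. Consequently,\\
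(i) if the isotropy group is not the centralizer of a torus, $(M,g)$ has no Hermitian structure;\\
(ii) otherwise the Hermitian structures are exactly the invariant complex structures. They are finite in number and do not depend on the invariant metric.
\end{theo}

Section 6 deals with the local problem and extends \cite{agi2} to all compact groups.

\begin{theo}\label{C}
Let $G/H$ be as in theorem \ref{A}, with $G$ connected and acting almost effectively, and let $g$ be any invariant metric.\\
(i) If $H$ is a torus, every Hermitian structure on a connected open subset of $G/H$ is the restriction of an invariant complex structure.\\
(ii) Otherwise there are uncountably many germs of Hermitian structures at each point.
\end{theo}

Finally, section 7 applies theorem \ref{B} to the inner 3-symmetric spaces and shows that the hypothesis $\chi(M)\neq0$ cannot be removed.

\section{Preliminaries}

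We begin with Lie theory. In theorem \ref{B} we may suppose that $G$ acts effectively. The isotropy group $H$ contains a maximal torus \cite{hs}, hence the centre of $G$, so $G$ is semi-simple and can be replaced by its universal cover. It is also enough to prove the theorem for $G/H_0$, where $H_0$ is the identity component. Indeed, $J$ then lifts to a complex flag manifold on which $H/H_0$ acts freely and holomorphically, and the holomorphic Lefschetz formula forces $H=H_0$.

So from now on $G$ is compact, connected and simply connected, and $H$ is a closed connected subgroup containing a maximal torus $T$. The manifold $M=G/H$ is simply connected, of dimension $2n>0$, with origin $o$ and an invariant metric $g$.

Let $\R$ be the root system, $\g_\alpha\subset\g^{\CM}$ the root spaces, and $\m\simeq T_oM$ the invariant complement of $\h$ in $\g$. Then $\m^{\CM}$ is the sum of the $\g_\alpha$ for $\alpha$ in a subset $\R_\m$ of $\R$. Since $g$ is $T$-invariant, its bilinear extension satisfies $g(\g_\alpha,\g_\beta)=0$ unless $\alpha+\beta=0$. We denote by $Q$ the projective variety of maximal isotropic subspaces of $\m^{\CM}$. These are the $(0,1)$-spaces of the orthogonal complex structures on $\m$. A choice of positive roots $\R^+=-\R^-$ gives opposite Borel subgroups $B$, $B^-$ of $G^{\CM}$ and two points of $Q$,
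\begin{equation}\label{npm}
\n^{\pm}=\bigoplus_{\alpha\in\R_\m\cap\R^{\pm}}\g_\alpha .
\end{equation}
When $H$ is the centralizer of a torus, the invariant complex structures correspond to the chambers cut out by $\R_\m$ in the centre of $\h$ \cite{bh}. They are all of the form (\ref{npm}), so they are orthogonal for every invariant metric. Thus (i) and (ii) of theorem \ref{B} follow from its first assertion.

A {\it cocharacter} is an algebraic homomorphism $\mu:\CM^*\to T^{\CM}$. For a character $\xi$ of $T$ we write $\xi(\mu(t))=t^{\la\xi,\mu\ra}$. The Killing form gives dual norms $|\xi|$ and $|\mu|$.

\vskip .3cm

We turn to complex geometry.

\begin{theo}[\cite{se}, {\cite[chapter 3]{ko}}, {\cite[section 4]{gkk}}]\label{resolution}
Let $X_0$ be an irreducible complex algebraic variety, and let $\tau:X\to X_0$ be the functorial resolution of its normalization. Then $X$ is smooth, and $\tau$ is projective and is an isomorphism over the smooth locus. Every action of an algebraic group on $X_0$ lifts to $X$. So does every vector field, that is, every derivation of the structure sheaf, on a Zariski open subset of $X_0$.
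\end{theo}

\begin{defi}
A cone is a smooth variety $C$ with an algebraic action of $\CM^*$ and an invariant morphism $r:C\to F$ onto a connected projective manifold, such that, Zariski locally on $F$, $C$ is equivariantly the product of $F$ with a representation of $\CM^*$ whose weights are positive.
\end{defi}

We identify $F$ with the fixed point set, so that $r(c)=\lim_{t\to0}t\cdot c$. A product of cones is a cone. Suppose that $\CM^*$ acts algebraically on a connected projective manifold. By Bia{\l}ynicki-Birula \cite{bb}, there is a component $F$ of the fixed point set, called the {\it source}, such that the points whose limit as $t\to0$ lies in $F$ form a dense Zariski open set, and this open set is a cone over $F$.

\begin{lemm}\label{gaga}
An equivariant holomorphic map $\Psi:C_1\to C_2$ between two cones is algebraic.
\end{lemm}

\begin{proof}
The restriction $\Psi_0:F_1\to F_2$ is algebraic by Chow's theorem, and $r_2\Psi=\Psi_0r_1$. A holomorphic function which is homogeneous of degree $d$ is polynomial along the fibres of $r_i$. Such functions are therefore the holomorphic sections of an algebraic vector bundle $A_i^d$ on $F_i$. Composition with $\Psi$ is a holomorphic bundle map $\Psi_0^*A_2^d\to A_1^d$, and it is algebraic by Serre's GAGA theorem. So the local fibre coordinates of $C_2$ pull back to algebraic functions.
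\end{proof}

An irreducible compact complex space is {\it Moishezon} if it has as many algebraically independent meromorphic functions as its dimension. This is a bimeromorphic property.

\begin{theo}\label{moi}
Let $Z$ be a Moishezon manifold.\\
(i) \cite{ue} $Z$ has a projective modification, and its irreducible analytic subsets are Moishezon.\\
(ii) \cite{dgms} $Z$ has a Hodge decomposition. In particular the holomorphic $p$-forms are closed and inject into $H^p(Z,\CM)$, and each class of $H^p(Z,\mathcal O)$ is represented by the conjugate of exactly one of them.\\
(iii) \cite[theorem 5.5]{fu} $\mathrm{Aut}_0(Z)$ is a meromorphic group acting meromorphically on $Z$, and is an extension of a complex torus by a linear algebraic group.
\end{theo}

We only use (iii) through the next lemma. The argument for curves is due to Hirschowitz \cite{hi}.

\begin{lemm}\label{limits}
Let $G^{\CM}$ act holomorphically on a Moishezon manifold $Z$.\\
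(i) For every cocharacter $\mu$ and every $z\in Z$, $\mu(t)z$ tends to a fixed point of $\mu$ as $t\to\infty$.\\
(ii) Every non-empty closed $B^-$-stable subset contains a fixed point of $B^-$. Every irreducible curve is homologous to a positive combination of irreducible $B^-$-stable curves.
\end{lemm}

\begin{proof}
Being semi-simple, $G^{\CM}$ maps algebraically into the linear part of $\mathrm{Aut}_0(Z)$. So the action of an algebraic subgroup $A\simeq\CM$ or $\CM^*$ extends to a meromorphic map $\CM P(1)\times Z\dashrightarrow Z$. If $\Gamma$ is a point or an irreducible curve, the closure of $\{(a,az)\ |\ a\in A,\ z\in\Gamma\}$ in $\CM P(1)\times Z$ is then analytic. Its fibre over $\infty$ is an $A$-stable effective cycle homologous to $\Gamma$. This proves (i).

For (ii), take a chain $\{1\}=B_0\subset\dots\subset B_m=B^-$ of connected groups, with $B_i$ normal in $B_{i+1}=A_iB_i$ and $A_i$ as above. If $\Gamma$ is stable under $B_i$, the components of its limit under $A_i$ are stable under $B_{i+1}$. We conclude by induction.
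\end{proof}

\section{Twistor spaces and Hermitian structures}

\begin{defi}\label{def}
An equivariant twistor space over $(M,g)$ is a compact connected complex manifold $Z$, on which $G$ acts by biholomorphisms, with a smooth equivariant map $\pi:Z\to M$ such that\\
(i) the fibre $Y=\pi^{-1}(o)$ is a projective complex submanifold, on which the action of $H$ extends to an algebraic action of $H^{\CM}$;\\
(ii) for each $z\in Z$, the complex structure $j_z$ induced on $T_{\pi(z)}M=T_zZ/\ker d\pi$ is orthogonal.
\end{defi}

As a smooth manifold $Z=G\times_HY$, and $Y$ is connected. The automorphisms of a compact complex manifold form a complex Lie group, so $G^{\CM}$ acts holomorphically on $Z$. This action extends that of $H^{\CM}$ on $Y$, but in general it does not permute the fibres of $\pi$. For $y\in Y$, the $(0,1)$-space of $j_y$ is
\begin{equation}\label{ny}
\n_y=\ker\big(\m^{\CM}\to T_yZ/T_yY\big),
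\end{equation}
where the map is given by the infinitesimal action and is onto. Hence $y\mapsto\n_y$ is a holomorphic $H^{\CM}$-equivariant map from $Y$ to $Q$, and $G^{\CM}\times Y\to Z$ is a surjective submersion.

\begin{NB}\label{flag}
The basic example is $G^{\CM}/B^-\simeq G/T\to G/H$, for which $\n_{hT}=\mathrm{Ad}(h)\n^-$. For a normal metric, its image in the Riemannian twistor space is one of the complex twistor spaces of \cite[section 5]{bu}.
\end{NB}

\begin{theo}\label{construction}
Let $J$ be a Hermitian structure on a connected open subset $\Omega$ of $M$. There is an equivariant twistor space $Z$ such that\\
(i) for each $x\in\Omega$, $J_x=j_z$ for some $z\in\pi^{-1}(x)$;\\
(ii) if $\Omega=M$, there are a compact connected complex manifold $S$ and a holomorphic map $\iota:S\to Z$, bimeromorphic onto its image, such that $\pi\circ\iota:S\to(M,J)$ is holomorphic and bimeromorphic.
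\end{theo}

The proof follows Penrose's description of a twistor space as a space of totally null submanifolds of the complexified manifold.

\begin{proof}
{\it Analyticity.} Let $\nabla$ be the Levi-Civita connection. The integrability of $J$ is equivalent to each of the classical conditions
\begin{equation}\label{int}
\nabla_XJ=-J\,\nabla_{JX}J\ \ (X\in TM),\qquad \nabla_{T^{0,1}}T^{0,1}\subset T^{0,1}.
\end{equation}
Take the divergence of the first one in an orthonormal frame $(e_i)$. Since $\sum\nabla^2_{e_i,Je_i}=\frac12\sum R(e_i,Je_i)$, we find that $\nabla^*\nabla J$ is a polynomial in $J$, $\nabla J$ and the curvature. This is an elliptic system with real analytic coefficients, so $J$ is real analytic \cite{mo}.

{\it Complexification.} The manifold $M$ is a maximal totally real submanifold of the affine variety $M^{\CM}=G^{\CM}/H^{\CM}$. The metric and its connection extend algebraically to $M^{\CM}$. Let $\Q=G^{\CM}\times_{H^{\CM}}Q$ be the bundle of maximal isotropic subspaces of $TM^{\CM}$. It carries an invariant algebraic distribution $\D$ of rank $n$, whose value at a subspace $\n$ is the horizontal lift of $\n$.

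The bundle $T^{0,1}$ extends to a holomorphic section $\sigma$ of $\Q$ over a connected open set $W\subset M^{\CM}$ with $W\cap M=\Omega$. The second condition (\ref{int}) holds on $W$ by analytic continuation. It says that $\D$ is tangent to $\sigma(W)$. As $\nabla$ is torsion-free, it also implies that $\D$ is involutive on $\sigma(W)$.

Let $\X_0$ be the Zariski closure of $G^{\CM}\cdot\sigma(W)$ in $\Q$. It is $G^{\CM}$-stable, and it is irreducible because $G^{\CM}\times W$ is a connected manifold. Let $D$, $D'$ be local algebraic sections of $\D$ and let $f$ be a local algebraic function vanishing on $\X_0$. Then $Df$ and $[D,D']\bmod\D$ vanish on all the translates of $\sigma(W)$, hence on $\X_0$. So $\D$ is tangent to $\X_0$ and involutive on it.

Let $\tau:\X\to\X_0$ be given by theorem \ref{resolution}, and let $p:\X\to M^{\CM}$ be the projection. By equivariance $\X=G^{\CM}\times_{H^{\CM}}Y$, where $Y=p^{-1}(o)$ is a connected projective manifold. A local frame of $\D$ lifts to $\X$. The lifted fields are everywhere independent, since their images by $dp$ are. They span an invariant holomorphic foliation $\F$ of $\X$, and $dp$ maps $\F_z$ isomorphically onto the isotropic subspace $\tau(z)$.

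{\it The twistor space.} Put $Z=p^{-1}(M)=G\times_HY$ and $\pi=p|_Z$. An isotropic subspace of $T_xM\otimes\CM$ contains no non-zero real vector, so $T_z\X=T_zZ\oplus\F_z$ for all $z\in Z$. The local holomorphic submersions which define $\F$ therefore restrict to a complex atlas of $Z$. This complex structure is $G$-invariant, and $Y$, with its own complex structure, is a complex submanifold. If $x=\pi(z)$, then $j_z$ is the complex structure of $T_xM\simeq(T_xM\otimes\CM)/\tau(z)$. Its $(0,1)$-space is $\tau(z)$, so it is orthogonal. Thus $Z$ is an equivariant twistor space, and (i) holds because $\tau$ is onto.

{\it The section.} Suppose that $\Omega=M$. The analytic set $\tau^{-1}(\sigma(W))$ is preserved by the local flows tangent to $\F$, so it is locally the inverse image of an analytic set by a submersion defining $\F$. Hence
\[ \widehat S=Z\cap\tau^{-1}(\sigma(W))=\{z\in Z\ |\ j_z=J_{\pi(z)}\} \]
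is a compact analytic subset of $Z$. A local $J$-holomorphic function $\varphi$ is real analytic, and its extension to $M^{\CM}$ is annihilated by the distribution $\sigma$. So $\varphi\circ p$ is constant along the leaves in $\tau^{-1}(\sigma(W))$. This shows that $\pi:\widehat S\to(M,J)$ is holomorphic.

This map is onto, and it is one-to-one over the points $x$ such that $\sigma(x)$ is a smooth point of $\X_0$. These points form a dense open subset of $M$, because the singular locus of $\X_0$ is $G^{\CM}$-stable and so cannot contain $\sigma(W)$. By Remmert's theorem some irreducible component of $\widehat S$ is mapped onto $M$, necessarily with degree one. We take for $S$ a desingularization of that component.
\end{proof}

\section{Flag manifolds in twistor spaces}

In this section $Z$ is any equivariant twistor space, and we prove theorem \ref{A}. The first step replaces Butruille's theorem when $H$ is not transitive on the fibre. It uses isotropy subalgebras in the manner of Tits' normalizer theorem \cite{ti}.

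\begin{prop}\label{parabolic}
There is a point $y\in Y$ whose isotropy subalgebra $\p_y\subset\g^{\CM}$ is parabolic and contains $\t^{\CM}$. If the positive roots are chosen so that $B^-$ fixes $y$, then $\n_y=\n^-$.
\end{prop}

\begin{proof}
The points $z$ where $\dim\p_z$ is maximal form a compact $G^{\CM}$-stable analytic set. On it, $z\mapsto\p_z$ is an equivariant holomorphic map to a Grassmannian of $\g^{\CM}$. The image is a projective variety, by the theorems of Remmert and Chow, so it contains a closed orbit. The subalgebras in this orbit have a parabolic normalizer. The inverse image of the orbit is $G$-stable, so it meets $Y$ in a non-empty $T^{\CM}$-stable algebraic set. By Borel's theorem this set contains a fixed point $y$ of $T^{\CM}$.

A subalgebra which contains $\t^{\CM}$ is its own normalizer, so $\p_y$ is parabolic. If $B^-$ fixes $y$, then $\n^-\subset\n_y$ by (\ref{ny}), and the two spaces have the same dimension.
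\end{proof}

This is part (i) of theorem \ref{A}. For the rest of the section we fix positive roots such that $B^-$ has a fixed point in $Y$.

\begin{defi}
A cocharacter $\mu$ is admissible if $\la\beta,\mu\ra\neq0$ for every root $\beta$, and $\la\beta+\gamma,\mu\ra>0$ whenever $\beta$, $\gamma$ are distinct positive roots.
\end{defi}

Regular dominant cocharacters are admissible. The point of the definition is that an admissible cocharacter may also lie slightly beyond a wall of the dominant chamber.

For admissible $\mu$, let $N_\mu$ be the unipotent group whose roots are the $\beta$ with $\la\beta,\mu\ra>0$. Put $B_\mu=T^{\CM}N_\mu$ and $\e_\mu=\n^+\cap\mathrm{Lie}(N_\mu)$. Let $F_\mu$ be the source of $\mu$ in $Y$ and let $Y_\mu\subset Y$ be the open cone over it. Then $C_\mu=\e_\mu\times Y_\mu$ is a cone. We consider the $T^{\CM}$-equivariant map
\[ \phi:\n^+\times Y\to Z,\qquad \phi(X,y)=\exp(X)\,y . \]

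\begin{lemm}\label{cell}
Let $\mu$ be admissible. Then $\phi$ is an injective immersion on $C_\mu$, the set $\phi(C_\mu)$ is stable under $B_\mu$, and the resulting action of $B_\mu$ on $C_\mu$ is algebraic.
\end{lemm}

\begin{proof}
The subspaces transverse to $\n^+$ form a Zariski open neighbourhood of $\n^-$ in $Q$, equivariantly isomorphic to $\Lambda^2\n^+$. The weights of $\mu$ on it are positive, so it is contracted to the isolated fixed point $\n^-$. By proposition \ref{parabolic} its inverse image in $Y$ is not empty, so it meets $Y_\mu$. Hence $\n_y=\n^-$ for one point $y$ of $F_\mu$, and then for all of them, since $F_\mu$ is connected.

Let $y\in F_\mu$. By (\ref{ny}), $T_yZ\simeq T_yY\oplus\n^+$ as a representation of $\CM^*$, and the weights of $T_yY$ are non-negative. Choose a polydisc $\Delta\subset Z$ centred at $y$ on which the circle $\mu(S^1)$ acts linearly and diagonally. The vector field generating $\mu$ is then linear on $\Delta$. Let $\Delta^+$ be the locus where the coordinates of negative weight vanish. If $\mu(t)z\in\Delta$ for all $0<|t|\leq1$, then $z\in\Delta^+$.

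Now a fixed point of a cone has arbitrarily small neighbourhoods which are stable under all $t$ with $0<|t|\leq1$. So any equivariant holomorphic map from a cone to $Z$ which sends a fixed point to $y$ sends a neighbourhood of that point into $\Delta^+$.

We apply this first to $\phi|_{C_\mu}$. Its differential at $(0,y)$ is an isomorphism onto $T_y\Delta^+$. Thus it maps a neighbourhood of $(0,y)$ biholomorphically onto a neighbourhood of $y$ in $\Delta^+$. By equivariance it is an immersion everywhere. If $\phi(c)=\phi(c')$, then $t\cdot c$ and $t\cdot c'$ have the same image and the same limit as $t\to0$, so $c=c'$.

We apply it next to $\Psi(b,c)=b\,\phi(c)$, on the cone $N_\mu\times C_\mu$, where $\CM^*$ acts on $N_\mu\simeq\mathrm{Lie}(N_\mu)$ by conjugation. Near each fixed point we get $\Psi=\phi\circ\Psi'$, with $\Psi'$ holomorphic and with values in $C_\mu$. By equivariance this holds on the whole cone, and $\Psi'$ is algebraic by lemma \ref{gaga}. Finally the action of $T^{\CM}$ on $C_\mu$ is the given algebraic one.
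\end{proof}

Fix a regular dominant cocharacter $\lambda$. Then $\e_\lambda=\n^+$ and $B_\lambda=B$, so
\[ U=\phi(C_\lambda)\simeq\n^+\times Y_\lambda \]
is an open subset of $Z$ with the structure of an algebraic variety, on which $B$ acts algebraically. At this stage we know nothing about its complement.

\begin{lemm}\label{birational}
Every $a\in G^{\CM}$ acts birationally on $U$. That is, $a$ restricts to an algebraic map from a dense Zariski open subset of $U$ into $U$.
\end{lemm}

\begin{proof}
Such a map is injective, hence dominant, so the property is stable under products. We may therefore suppose that $a$ belongs to the three-dimensional subgroup $G_\alpha\subset G^{\CM}$ of a simple root $\alpha$.

For a suitable integer $k>0$ there is a cocharacter $\mu$ with $\la\alpha,\mu\ra=-k$ and $\la\beta,\mu\ra=8k$ for the other simple roots $\beta$. The coefficients of a root are at most 6, so $\la\beta,\mu\ra\geq2k$ for every positive root $\beta\neq\alpha$. Thus $\mu$ is admissible, $\n^+\subset\e_\mu+\g_\alpha$, and $B_\mu$ contains $G_\alpha\cap B^-$.

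Let $E_\alpha$ span $\g_\alpha$, and define
\[ \psi:\CM\times C_\mu\to Z,\qquad \psi(t,c)=\exp(tE_\alpha)\,\phi(c). \]
On the dense Zariski open set $\CM\times\e_\mu\times(Y_\mu\cap Y_\lambda)$, $\psi$ is an algebraic map into $U$, because $B$ acts algebraically on $U$. This map is dominant, since at $(0,0,y)$ the image of its differential contains $\n^+\cdot y+T_yY=T_yZ$.

The Bruhat decomposition of $G_\alpha$ gives, for all $t$ but at most one,
\[ a\exp(tE_\alpha)=\exp(t'E_\alpha)\,b(t), \]
where $t\mapsto t'$ is a M\"obius transformation and $b(t)\in B_\mu$ is rational in $t$. By lemma \ref{cell}, $\tilde a(t,c)=(t',b(t)c)$ is a birational transformation of $\CM\times C_\mu$, and $a\circ\psi=\psi\circ\tilde a$.

Let $O$ be a dense Zariski open set on which $\psi$ and $\psi\circ\tilde a$ are both algebraic maps into $U$. The graph of $a$ over the dense constructible set $\psi(O)$ is the image of $(\psi,\psi\circ\tilde a):O\to U\times U$, so it is constructible. In characteristic zero, a map with constructible graph is algebraic on a dense Zariski open set.
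\end{proof}

\begin{theo}\label{moishezon}
The set $U$ is dense in $Z$, and every rational function on $U$ extends meromorphically to $Z$. In particular $Z$ is Moishezon.
\end{theo}

\begin{proof}
The product map $B^-\times B\to G^{\CM}$ is a submersion onto a dense open set, and every element of $G^{\CM}$ is a product of two elements of that set. Hence
\[ q:P=B^-\times B\times B^-\times B\times Y\to Z,\qquad q(b_1,b_2,b_3,b_4,y)=b_1b_2b_3b_4\,y \]
is a surjective holomorphic submersion. The maps $B\times Y_\lambda\to U$ and $B\times U\to U$ are algebraic and onto. As $B^-$ is conjugate to $B$, lemma \ref{birational} shows that its action restricts to a dominant algebraic map from a dense Zariski open subset of $B^-\times U$ to $U$. By composition, $q$ restricts to an algebraic map $P'\to U$ on a dense Zariski open subset $P'$ of $P$. In particular $U\supset q(P')$ is dense.

Let $f$ be a rational function on $U$. Then $f\circ q|_{P'}$ is rational, so it defines a meromorphic function $\tilde f$ on $P$. Near any point of $P$, write $q$ as a projection of polydiscs $\Delta\times\Delta'\to\Delta$. The derivatives of $\tilde f$ along $\Delta'$ vanish on a dense set, hence identically. So $\tilde f$ comes from a meromorphic function on $\Delta$, equal to $f$ on a dense open subset of $\Delta$. These functions agree on overlaps, and the polydiscs $\Delta$ cover $Z$.
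\end{proof}

\section{Invariance of Hermitian structures}

Let $J$ be a Hermitian structure on the whole of $M$, and let $Z$, $S$, $\iota$ be given by theorem \ref{construction}. By theorems \ref{moishezon} and \ref{moi}, $S$ and $(M,J)$ are Moishezon. Since $M$ is simply connected and $H^1(\mathcal O)$ is a bimeromorphic invariant,
\begin{equation}\label{h1}
H^1(S,\mathcal O)=0 .
\end{equation}
Let $M'\subset M$ be a dense open set over which $\pi\circ\iota$ is biholomorphic.

Because $G$ is simply connected and $H$ is connected, every smooth complex line bundle on $M$ is isomorphic to the homogeneous bundle $L_\xi=G\times_H\CM$ of a character $\xi$ of $H$. We fix $\xi$ and put $L=\pi^*L_\xi$, with its invariant Hermitian metric. Then $L|_Y=Y\times\CM$, and $H$ acts on the second factor through $\xi$.

\begin{lemm}\label{bundle}
The bundle $L$ has a $G$-invariant holomorphic structure which restricts to the product structure on $Y\times\CM$.
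\end{lemm}

\begin{proof}
A holomorphic form $\theta$ on $Z$ is determined by its cohomology class, so it is $G^{\CM}$-invariant. On the cone $U$ we get $\theta=\lim_{t\to0}\lambda(t)^*\theta=r^*\theta$, where $r$ takes its values in $F_\lambda\subset Y$. So $\theta=0$ as soon as its pull-back to $Y$ vanishes. By conjugation, the restriction
\[ H^p(Z,\mathcal O)\to H^p(Y,\mathcal O) \]
is injective for all $p$. It is bijective for $p=1$. Indeed, in the exact sequence of the fibration,
\[ 0\to H^1(Z,\RM)\to H^1(Y,\RM)\to H^2(M,\RM)\to H^2(Z,\RM), \]
the last map is injective because $\pi\circ\iota$ has degree one, so $b_1(Z)=b_1(Y)$.

Let $\nabla^L$ be the pull-back of an invariant connection on $L_\xi$, and let $\Theta$ be its curvature. The form $\Theta^{0,2}$ is $\bar\partial$-closed and vanishes on $Y$. Hence $\Theta^{0,2}=\bar\partial\eta$, and we make $\eta$ invariant by averaging over $G$. The form $\eta|_Y$ is $\bar\partial$-closed, so $\eta|_Y=\bar\theta|_Y+\bar\partial\varphi$ for a holomorphic 1-form $\theta$ on $Z$ and a function $\varphi$ on $Y$. We average $\varphi$ over $H$ and extend it to a $G$-invariant function on $Z=G\times_HY$. Replacing $\eta$ by $\eta-\bar\theta-\bar\partial\varphi$, we obtain $\eta|_Y=0$. The operator $(\nabla^L)^{0,1}-\eta$ has square zero and defines the required structure.
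\end{proof}

The action of $G$ on $L$ now extends to a holomorphic action of $G^{\CM}$, because the corresponding vector fields are linear on the fibres and $Z$ is compact. For $a\in G^{\CM}$, let $\|a\|$ be the maximum, over $z\in Z$, of the norm of $a:L_z\to L_{az}$. This is a continuous function of $a$, invariant under $G$ on both sides.

\begin{lemm}\label{growth}
For every cocharacter $\mu$,
\[ \limsup_{u\to+\infty}\frac1u\log\|\mu(e^u)\|\leq|\xi|\,|\mu| . \]
\end{lemm}

\begin{proof}
There is a smooth function $\delta$ on $Z$ such that the logarithm of the norm of $\mu(e^u)$ on $L_z$ is $\int_0^u\delta(\mu(e^v)z)\,dv$. Suppose that $z=ky$ is fixed by $\mu$, with $k\in G$ and $y\in Y$. The circle $k^{-1}\mu(S^1)k$ lies in $H$, and we can choose $k$ so that it lies in $T$. Then $\delta(z)=\la\xi,k^{-1}\mu k\ra\leq|\xi|\,|\mu|$.

Choose $u_i\to+\infty$ and $z_i\in Z$ which realize the upper limit. Consider the probability measures given by the time averages on the arcs $\{\mu(e^v)z_i\ |\ 0\leq v\leq u_i\}$. A subsequence converges to a probability measure $\nu$ which is invariant under the flow, and the upper limit equals $\int\delta\,d\nu$. By Poincar\'e's theorem $\nu$-almost every point is recurrent, and by lemma \ref{limits} (i) a recurrent point is fixed by $\mu$. So $\int\delta\,d\nu\leq|\xi|\,|\mu|$.
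\end{proof}

Let $V$ be the irreducible representation of $G$ which has $\xi|_T$ as an extremal weight. The corresponding weight space is a line. Let $\ell\in V^*$ be a non-zero linear form vanishing on all the other weight spaces. The next statement identifies the sections of $\iota^*L$ with sections given by the Borel--Weil theorem. Its proof is a form of the Penrose transform.

\begin{prop}\label{sections}
Let $w$ be a non-zero holomorphic section of $\iota^*L$. Then the line $\CM\ell$ is stable under $H$, and there is $v\in V$ with the following property. If $k\in G$, $s\in S$ and $\pi(\iota(s))=ko\in M'$, then the element $k^{-1}w(s)$ of $L|_Y=Y\times\CM$ has second component $(k\ell)(v)$.
\end{prop}

\begin{proof}
Let $I=\{(a,s)\in G^{\CM}\times S\ |\ a^{-1}\iota(s)\in Y\}$. By (\ref{ny}) the map $(a,s)\mapsto a^{-1}\iota(s)$ is transverse to $Y$, which has codimension $n=\dim S$. So $I$ is a manifold of the same dimension as $G^{\CM}$, and the projection $I\to G^{\CM}$ is proper. Its critical values form a proper analytic subset, and over the complement, which is connected, it is a finite covering. If $k\in G$ and $ko\in M'$, then $\iota$ meets $kY$ once and transversally. So $k$ is a regular value and the covering has degree one.

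For a regular value $a$, let $(a,s)$ be the point of $I$ over $a$, and let $f(a)\in\CM$ be the second component of $a^{-1}w(s)$. The function $f$ is holomorphic and satisfies
\begin{equation}\label{f}
|f(a)|\leq c\,\|a^{-1}\|,\qquad f(ah)=\xi(h)^{-1}f(a)\quad(h\in H),
\end{equation}
where $c=\max|w|$. By Riemann's extension theorem it extends to $G^{\CM}$, and (\ref{f}) still holds.

Let $\rho$ be an irreducible unitary representation of $G$, with highest weight $\kappa$, such that $\hat f=\int_Gf(k)\rho(k)\,dk$ is not zero. There is one, because $f\neq0$. By (\ref{f}),
\begin{equation}\label{fhat}
\hat f\circ\rho(h)=\xi(h)\,\hat f\qquad(h\in H),
\end{equation}
so $\xi$ is a weight of $\rho$. The identity $\rho(a)\hat f=\int_Gf(a^{-1}k)\rho(k)\,dk$ holds for $a\in G$, hence for $a\in G^{\CM}$. Therefore the operator norm of $\rho(a)\hat f$ is at most $c\,\|a\|$.

By irreducibility there is $k_0\in G$ such that the image of $\rho(k_0)\hat f$ is not orthogonal to the highest weight vector. For $a=\mu(e^u)k_0$, the norm of $\rho(a)\hat f$ is then at least a positive constant times $e^{u\la\kappa,\mu\ra}$. Lemma \ref{growth} gives $\la\kappa,\mu\ra\leq|\xi|\,|\mu|$ for every cocharacter $\mu$. Taking for $\mu$ a positive multiple of the dual of $\kappa$, we get $|\kappa|\leq|\xi|$.

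A weight which is as long as the highest weight is extremal. So $\rho$ is the representation $V$, and all the other Fourier coefficients of $f$ vanish. By (\ref{fhat}), $\hat f=\ell(\cdot)\,v'$ for some $v'\in V$, and $\CM\ell$ is stable under $H$. Fourier inversion gives, for $k\in G$,
\[ f(k)=\dim V\cdot\mathrm{tr}\big(\hat f\rho(k)^{-1}\big)=(k\ell)(v),\qquad v=(\dim V)\,v'. \qedhere \]
\end{proof}

\begin{proof}[Proof of theorem \ref{B}]
As $(M,J)$ is Moishezon, it has meromorphic functions $\varphi_1,\dots,\varphi_n$ which are local holomorphic coordinates on a dense open set. Write $\varphi_i=w_i/w_0$, where $w_0,\dots,w_n$ are holomorphic sections of one line bundle $E$. Choose $\xi$ such that $E$ is smoothly isomorphic to $L_\xi$. The holomorphic bundles $(\pi\circ\iota)^*E$ and $\iota^*L$ have the same integral Chern class, so they are isomorphic by (\ref{h1}). We can thus apply proposition \ref{sections} to each $w_i$, and we obtain vectors $v_0,\dots,v_n\in V$.

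Since $\ell$ is an extremal weight vector, the orbit $G\cdot[\ell]$ is a complex submanifold of $P(V^*)$. It is a complex flag manifold, and in particular it is simply connected. Consider the equivariant submersion
\[ \Phi:M\to G\cdot[\ell],\qquad \Phi(ko)=[k\ell]. \]
The quotients $v_i/v_0$ are rational functions on $P(V^*)$, and proposition \ref{sections} says that
\[ \varphi_i=(v_i/v_0)\circ\Phi \]
on a dense open subset of $M$. At a general point $x$, $(d\varphi_1,\dots,d\varphi_n)$ is a complex linear isomorphism from $(T_xM,J)$ to $\CM^n$. It is the composition of the surjective map $d\Phi_x$ with a complex linear map. So $d\Phi_x$ is bijective and complex linear. By equivariance and continuity this is true at every point. Thus $\Phi$ is a holomorphic covering, hence an equivariant biholomorphism, and $J$ is invariant.
\end{proof}

\section{Local Hermitian structures}

The first part of theorem \ref{C} is an immediate consequence of theorem \ref{construction} (i) and of the following proposition.

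\begin{prop}
Let $Z$ be an equivariant twistor space over $M=G/T$. There is an invariant complex structure $J_0$ on $M$ such that $j_z=J_0$ for all $z\in Z$.
\end{prop}

\begin{proof}
Choose the positive roots as in section 4. Let $J_0$ be the complex structure of $G/T\simeq G^{\CM}/B^-$, and let $\omega$ be a K\"ahler form for $J_0$.

We first show that $j_z=J_0$ at every fixed point $z$ of $B^-$. The point $x=\pi(z)$ is fixed by $T$, so its isotropy group is $T$. Section 4 applies with $x$ as the origin and with the same $B$ and $\lambda$. It gives a non-empty open set of points whose limit under $\lambda(t)$, as $t\to0$, lies over $x$. This set meets the dense set $U$, so $x=o$. Then $\n_z=\n^-$ by (\ref{ny}).

Next, for a root $\alpha$, let $T_\alpha\subset T$ be the identity component of its kernel. The fixed point set of $T_\alpha$ in $M$ is a disjoint union of $J_0$-holomorphic 2-spheres, which are orbits of the connected group centralizing $T_\alpha$. Any other subtorus of codimension one has finitely many fixed points. Let $Z'$ be a component of the fixed point set of $T_\alpha$ in $Z$. It is a compact complex submanifold, and $\pi$ maps it onto one of these spheres $\Sigma$. For $z\in Z'$, $j_z$ commutes with $T_\alpha$, so it preserves the tangent plane of $\Sigma$. Being orthogonal, it equals $\pm J_0$ on that plane, with a sign which is constant on $Z'$. According to this sign, $\pi:Z'\to\Sigma$ is holomorphic or antiholomorphic.

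Let $\Gamma$ be an irreducible $B^-$-stable curve. It contains a fixed point of $B^-$ by lemma \ref{limits}. So $T$ has a fixed point on the normalization of $\Gamma$, and acts on it through its character on the tangent line. Hence a subtorus of codimension one fixes $\Gamma$ pointwise. Either $\pi(\Gamma)$ is a point, or $\Gamma$ lies in one of the manifolds $Z'$, whose sign is positive by the first step. In both cases
\[ \int_\Gamma\pi^*\omega\geq0 . \]
By lemma \ref{limits}, this inequality holds for every curve in $Z$.

Each $Z'$ is Moishezon, so it is the image of a projective manifold and contains a curve on which $\pi$ is not constant. Therefore all the signs are positive. If $y\in Y$ is fixed by $T$, it follows that $j_y=J_0$ on each real root plane of $\m$, that is, $\n_y=\n^-$. By Borel's theorem, every fixed point of $T^{\CM}$ in the image of $Y\to Q$ comes from such a $y$. So this image is a projective variety on which $T^{\CM}$ acts linearly with only one fixed point, and it is reduced to $\{\n^-\}$. We conclude by $G$-equivariance.
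\end{proof}

\begin{proof}[Proof of theorem \ref{C} (ii)]
Let $\alpha$ be a root of $H$. The action is almost effective, so $\g_\alpha$ acts non-trivially on $\m^{\CM}$, and there is $\beta\in\R_\m$ such that $\alpha+\beta\in\R_\m$. The roots $\beta$ and $\alpha+\beta$ are not proportional, so we can choose $\R^+$ containing $\alpha+\beta$ but not $\beta$. Then $\n^-$ is not stable under the connected group $H$, and its orbit is uncountable.

Consider the twistor space $G^{\CM}/B^-\to G/H$ of remark \ref{flag}. Through a point $y$ of the fibre, take a germ of complex submanifold of dimension $n$, transverse to the fibre. It projects diffeomorphically onto a neighbourhood of $o$, where it defines a Hermitian structure with value $j_y$ at $o$. These values are uncountably many.
\end{proof}

\section{Examples}

\subsection{Inner 3-symmetric spaces}

Let $G$ be simple. By the classification of Wolf and Gray \cite{wg} (see also \cite[section 7]{bu}), a simply connected inner 3-symmetric space $G/H$ is of one of two kinds. Either $H$ is the centralizer of a torus, or $H$ is semi-simple and the pair $(G,H)$ is of one of the types
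\[ (G_2,A_2),\ (F_4,A_2A_2),\ (E_6,A_2A_2A_2),\ (E_7,A_2A_5),\ (E_8,A_2E_6),\ (E_8,A_8). \]
In the first case the centre of $\h$ has dimension $b_2(M)=1$ or $2$. When it is a plane, the roots of $\R_\m$ restrict to $\pm\delta_1$, $\pm\delta_2$, $\pm(\delta_1+\delta_2)$ and cut out six chambers. Theorem \ref{B} gives:

\begin{coro}
Let $M=G/H$ be a compact, simply connected, inner 3-symmetric space with $G$ simple, and let $g$ be any invariant metric, for instance the nearly K\"ahler one. The number of Hermitian structures of $(M,g)$ is $0$, $2$ or $6$, according as $b_2(M)$ is $0$, $1$ or $2$.
\end{coro}

The case $(G_2,A_2)$ is the theorem of Blanchard and LeBrun. It also shows why definition \ref{def} allows inhomogeneous spaces. The full twistor space of $S^6$ is a quadric of complex dimension 6, and the flag manifold $G_2/U(2)$ of \cite{bu} is only a hypersurface in it. This hypersurface is the orbit found in proposition \ref{parabolic}.

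\subsection{Zero Euler characteristic}

Borisov, Salamon and Viaclovsky \cite{bsv} constructed non-constant Hermitian structures on flat tori of dimension $2n\geq6$. Theorem \ref{B} also fails for simply connected spaces with $\chi=0$. Take a left invariant hypercomplex structure $(I_1,I_2,I_3)$ on $SU(3)$ \cite{jo}, with a compatible left invariant metric. Its twistor space is $S^2\times SU(3)$, with the complex structure equal to $x_1I_1+x_2I_2+x_3I_3$ on $\{x\}\times SU(3)$ and to the usual one on $S^2$. This structure is integrable and orthogonal for the product metric, which is homogeneous. It is not preserved by the rotations of the first factor.

\section{Conclusion}

The equality of ranks was used in proposition \ref{parabolic}, where it makes the isotropy subalgebra of a fixed point of $T$ equal to its own normalizer. The positive roots obtained there gave a contracting action, and the algebraicity of the twistor space followed from it. When $\mathrm{rank}\,H<\mathrm{rank}\,G$, a maximal torus of $G$ has no fixed point and twistor spaces need not be Moishezon, as the Calabi--Eckmann structures on $S^3\times S^3$ show. Our method therefore leaves aside the outer 3-symmetric spaces. In view of the last example, one cannot expect all Hermitian structures to be invariant in that generality. One may still ask whether a compact homogeneous Riemannian manifold which has a Hermitian structure always has one that is invariant under some transitive group of isometries.

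\end{document}
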